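\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title{Families of Gr\"obner Degenerations via Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13P10; 14D06; 14M25}

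\begin{abstract}
Let $J$ be a weighted homogeneous ideal and $C$ a maximal cone of its Gr\"obner fan. Bossinger, Mohammadi and N\'ajera Ch\'avez showed that the initial ideals of all faces of $C$ occur as fibers of one flat family over affine space, whose coordinate ring is free on the standard monomials. We give a short, self-contained proof. The differences between the non-standard monomials and their normal forms are a vector space basis of $J$, and both the freeness and the fibers can be read off from the expansion of a polynomial in this basis. The same basis identifies the family with a pull-back of Kaveh--Manon's toric family.
\end{abstract}

\maketitle

\section{Introduction}

A weight vector degenerates an ideal to its initial ideal along a flat family over the affine line \cite[Theorem~15.17]{Eis}. The Gr\"obner fan \cite{MR} sorts the weight vectors according to the limit they produce. In \cite{BMN}, Bossinger, Mohammadi and N\'ajera Ch\'avez combine the degenerations belonging to one maximal cone into a single family, as follows.

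Let $\K$ be a field and $J\subseteq\K[\bx]=\K[x_1,\dots,x_n]$ an ideal that is homogeneous for the grading $\deg x_j=d_j$, where $\bd\in\Z_{>0}^n$. Put $A=\K[\bx]/J$. Take a maximal cone $C$ of the Gr\"obner fan of $J$, and an integer matrix $\br$ whose rows $r_1,\dots,r_m$ generate the rays of $C$ modulo the lineality space. To \emph{lift} a polynomial, replace each monomial $\bx^\gamma$ by $\bt^{\br\gamma}\bx^\gamma$ and then divide by the lowest power of each $t_i$ that occurs. The lifts of the elements of $J$ generate an ideal $\tilde J$ of $\K[t_1,\dots,t_m][\bx]$, with quotient $\tilde A$. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorems~1.1 and~3.14]{BMN}.

\begin{Theorem}[Theorem~\ref{thm:family}]\label{thm:intro}
The standard monomials associated with $C$ are a basis of $\tilde A$ over $\K[t_1,\dots,t_m]$. Hence $\Proj(\tilde A)\subseteq\mathbb P(\bd)\times\mathbb A^m$ is flat over $\mathbb A^m$. Its generic fibers are isomorphic to $\Proj(A)$, and for each face $\tau$ of $C$ one of its fibers equals $\Proj(\K[\bx]/\init_\tau(J))$.
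\end{Theorem}

The proof in \cite{BMN} is built around a Gr\"obner basis of $\tilde J$. It introduces an auxiliary grading, describes the homogeneous elements of $\tilde J$, extends the term order to the variables $t_i$, and shows that the reduced Gr\"obner basis of $J$ lifts to a Gr\"obner basis \cite[Lemmas~3.5, 3.7, 3.8 and Proposition~3.9]{BMN}. A module basis of $\tilde A$ is then extracted from a vector space basis. The special fibers are found by restricting to lines and applying the one-parameter theorem \cite[Proposition~3.13]{BMN}.

All of these steps can be dropped if one treats $J$ as a vector space. For \emph{every} non-standard monomial $\bx^\alpha$, let $g_\alpha\in J$ be $\bx^\alpha$ minus its normal form. The coordinates of $f\in J$ in the basis $\{g_\alpha\}$ are coefficients of $f$ itself, so $g_\alpha$ occurs in the expansion of $f$ only if $\bx^\alpha$ occurs in $f$. For this reason the expansion survives both lifting and passing to initial forms. The first operation gives freeness and the second gives the fibers. No division process over $\K[t_1,\dots,t_m]$ takes place, and the one-parameter theorem is not used. The argument works for arbitrary lattice vectors $r_i\in C$.

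The second general result of \cite{BMN} compares $\tilde A$ with the Rees algebra $\mathcal R_C(A)$ of Kaveh and Manon \cite{KM2}. It follows from the same basis in a few lines.

\begin{Theorem}[Theorem~\ref{thm:pullback}]
The family $\Spec(\tilde A)\to\mathbb A^m$ is the base change of the toric family $\Spec(\mathcal R_C(A))\to X_C$ along the Cox morphism $\mathbb A^m\to X_C$.
\end{Theorem}

\noindent{\bf Earlier work.}
The ingredients are known. The basis $\{g_\alpha\}$ is the reduced row echelon form of $J$. It is called the monic basis in \cite{Kam}, and the underlying splitting of $\K[\bx]$, due to Macaulay, is also the starting point of the theory of marked bases \cite{CR}. Our Lemma~\ref{lem:weight} is standard for the reduced Gr\"obner basis \cite[Chapter~2]{Stu}, and in general it expresses the fact that standard monomials are an adapted basis \cite[Proposition~3.3]{KM1}. Their use as a module basis goes back to the one-parameter case \cite[proof of Theorem~15.17]{Eis}. What we add is the direct passage from these facts to Theorem~\ref{thm:intro} through identity~\eqref{eq:liftexp}. Related flat families have been obtained by other means: for multifiltered $\mathcal D$-modules through a Tor criterion \cite{CG}, and for cluster algebras of finite type through multigraded Hilbert schemes \cite{INT}. We do not revisit the applications to Grassmannians in \cite[Section~4]{BMN}.

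\medskip

\noindent{\bf Structure of the paper.}
Section~\ref{sec:prelim} contains the notions needed to state the theorem. Section~\ref{sec:families} contains its proof, and Section~\ref{sec:toric} the comparison with toric families.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is an arbitrary field and $R=\K[t_1,\dots,t_m]$. The support of $f=\sum c_\gamma\bx^\gamma\in\K[\bx]$ is $\supp(f)=\{\gamma\colon c_\gamma\ne0\}$.

\subsection{Weighted projective varieties}\label{sec:proj}
Grade $R[\bx]$ by $\deg x_j=d_j$ and $\deg t_i=0$. Then $\Proj(\K[\bx])=\mathbb P(\bd)$ and $\Proj(R[\bx])=\mathbb P(\bd)\times\mathbb A^m$. A homogeneous ideal $H\subseteq R[\bx]$ with quotient $B$ defines a closed subscheme $\Proj(B)$ of this product. Its fiber over $\ba\in\K^m$ is cut out by $H|_{\bt=\ba}$, the image of $H$ in $\K[\bx]$ under evaluation at $\ba$. If $B$ is free over $R$, then $\Proj(B)\to\mathbb A^m$ is flat, because the rings $(B_{x_j})_0$ of its affine charts are direct summands of localizations of $B$.

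\subsection{Gr\"obner basis theory}
We keep the conventions of \cite{BMN}. For $w\in\mathbb R^n$, the \emph{$w$-weight} of $\bx^\gamma$ is $w\cdot\gamma$, and $\init_w(f)$ is the sum of the terms of $f$ of least $w$-weight. For a monomial term order $<$, the largest term of $f$ is $\init_<(f)$. As $f$ runs through $J\setminus\{0\}$, these generate the ideals $\init_w(J)$ and $\init_<(J)$.

Let $J$ be $\bd$-homogeneous. Its \emph{Gr\"obner fan} $\GF(J)$ is the complete fan in $\mathbb R^n$ whose relatively open cones $\tau^\circ$ are the classes of vectors $w$ with the same ideal $\init_w(J)$, which is then written $\init_\tau(J)$. The smallest cone is the \emph{lineality space} $\mathcal L$. Each maximal cone $C$ comes with a \emph{compatible} term order $<$, meaning that
\begin{equation}\label{eq:compatible}
\init_w(J)=\init_<(J)\qquad\text{for all } w\in C^\circ.
\end{equation}
See \cite{MR} or \cite[Chapters~1 and~2]{Stu}. We fix $J$, $C$ and $<$ from now on, and set
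\[
N=\{\alpha\colon \bx^\alpha\in\init_<(J)\}.
\]
The monomials $\bx^\beta$ with $\beta\notin N$ are called \emph{standard}. Let $E$ be their $\K$-span. By the following classical fact, whose proof we recall, their classes are a basis of $A$.

\begin{Lemma}[Macaulay]\label{lem:macaulay}
We have $\K[\bx]=J\oplus E$.
\end{Lemma}

\begin{proof}
The largest monomial of a non-zero element of $J$ is not standard, so $J\cap E=0$. Suppose that $\bx^\alpha$ is the smallest monomial outside $J+E$. It is not standard, so $\bx^\alpha=\init_<(f)$ for some $f\in J$. By minimality $\bx^\alpha-f\in J+E$, a contradiction.
\end{proof}

\section{Families of Gr\"obner degenerations}\label{sec:families}

Let $r_1,\dots,r_m$ be any vectors in $C\cap\Z^n$, and let $\br$ be the matrix with these rows. Let $\varphi$ be the $\K[\bt^{\pm1}]$-algebra automorphism of $\K[\bt^{\pm1}][\bx]$ given by $\varphi(\bx^\gamma)=\bt^{\br\gamma}\bx^\gamma$.

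\begin{Definition}[{\cite[Definition~3.2]{BMN}}]
For $0\ne f\in\K[\bx]$, let $\mu(f)\in\Z^m$ be the componentwise minimum of the vectors $\br\gamma$ with $\gamma\in\supp(f)$. The \emph{lift} of $f$ is $\tilde f=\bt^{-\mu(f)}\varphi(f)\in R[\bx]$. Set
\[
\tilde J=\big\langle\tilde f\colon 0\ne f\in J\big\rangle\subseteq R[\bx],\qquad \tilde A=R[\bx]/\tilde J.
\]
\end{Definition}

By Lemma~\ref{lem:macaulay}, for each $\alpha\in N$ the ideal $J$ contains exactly one polynomial of the form
\[
g_\alpha=\bx^\alpha-\sum_{\beta\notin N}c_{\alpha\beta}\,\bx^\beta,\qquad c_{\alpha\beta}\in\K.
\]
It is $\bd$-homogeneous, since $J$ and $E$ are graded. Every $f=\sum c_\gamma\bx^\gamma\in J$ satisfies
\begin{equation}\label{eq:exp}
f=\sum_{\alpha\in N\cap\supp(f)}c_\alpha\, g_\alpha,
\end{equation}
because the difference of the two sides lies in $J\cap E=0$.

\begin{Lemma}\label{lem:weight}
If $c_{\alpha\beta}\ne0$, then $w\cdot\beta\ge w\cdot\alpha$ for all $w\in C$. In particular, $\mu(g_\alpha)=\br\alpha$ and
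\begin{equation}\label{eq:liftg}
\tilde g_\alpha=\bx^\alpha-\sum_{\beta\notin N}c_{\alpha\beta}\,\bt^{\br(\beta-\alpha)}\bx^\beta.
\end{equation}
\end{Lemma}

\begin{proof}
Let $w\in C^\circ$. By \eqref{eq:compatible}, all monomials of $\init_w(g_\alpha)$ lie in the monomial ideal $\init_<(J)$. The only such monomial of $g_\alpha$ is $\bx^\alpha$, so $\init_w(g_\alpha)=\bx^\alpha$. Thus the inequality holds on $C^\circ$, and hence on its closure $C$.
\end{proof}

This is all that the main theorem requires.

\begin{Theorem}\label{thm:family}
Let $J$ be a $\bd$-homogeneous ideal, $C$ a maximal cone of $\GF(J)$, and $r_1,\dots,r_m\in C\cap\Z^n$.
\begin{itemize}
\item[$(i)$] The ideal $\tilde J$ is $\bd$-homogeneous and the standard monomials are an $R$-basis of $\tilde A$. So $\Proj(\tilde A)$ is a closed subscheme of $\mathbb P(\bd)\times\mathbb A^m$ whose projection $\pi$ to $\mathbb A^m$ is flat.
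\item[$(ii)$] Let $\ba\in\K^m$ and $w=\sum_{i\colon a_i=0}r_i$. Then $\tilde J|_{\bt=\ba}$ is obtained from $\init_w(J)$ by rescaling the variables, and equals $\init_w(J)$ if $\ba\in\{0,1\}^m$. Over the torus $t_1\cdots t_m\neq0$, the family $\pi$ is trivial with fiber $\Proj(A)$.
\item[$(iii)$] Suppose that the $r_i$ represent the rays of $C/\mathcal L$. Then for each face $\tau$ of $C$ there is a point $\ba_\tau\in\{0,1\}^m$ with $\pi^{-1}(\ba_\tau)=\Proj(\K[\bx]/\init_\tau(J))$.
\end{itemize}
\end{Theorem}

\begin{proof}
$(i)$ Let $0\neq f\in J$. Applying $\bt^{-\mu(f)}\varphi$ to \eqref{eq:exp}, and using $\varphi(g_\alpha)=\bt^{\br\alpha}\tilde g_\alpha$, we get
\begin{equation}\label{eq:liftexp}
\tilde f=\sum_{\alpha\in N\cap\supp(f)}c_\alpha\,\bt^{\br\alpha-\mu(f)}\,\tilde g_\alpha.
\end{equation}
The exponents $\br\alpha-\mu(f)$ are non-negative because $\alpha\in\supp(f)$. The lifts span $\tilde J$ as an $R$-module, since $\bx^\gamma\tilde f$ is the lift of $\bx^\gamma f$. By \eqref{eq:liftexp}, so do the $\tilde g_\alpha$. By \eqref{eq:liftg}, $\tilde g_\alpha$ differs from $\bx^\alpha$ by an $R$-linear combination of standard monomials. Hence the $\tilde g_\alpha$ and the standard monomials together are an $R$-basis of $R[\bx]$, and the standard monomials are an $R$-basis of the quotient $\tilde A$. The $\tilde g_\alpha$ are $\bd$-homogeneous, so Section~\ref{sec:proj} gives the remaining claims.

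$(ii)$ Note that $w\in C$. Let $0\ne f\in J$, let $\nu$ be the least $w$-weight in $f$, and compare the parts of weight $\nu$ in \eqref{eq:exp}. On the left we find $\init_w(f)$. By Lemma~\ref{lem:weight}, each $g_\alpha$ on the right has least weight $w\cdot\alpha\ge\nu$, so its part of weight $\nu$ is $\init_w(g_\alpha)$ or zero. Therefore the forms $\init_w(g_\alpha)$ generate $\init_w(J)$.

Let $\bb$ be $\ba$ with its zero entries replaced by $1$, and let $\varphi_\bb$ be the rescaling $\bx^\gamma\mapsto\bb^{\br\gamma}\bx^\gamma$ of $\K[\bx]$. The exponents $r_i\cdot(\beta-\alpha)$ that occur in \eqref{eq:liftg} are non-negative. So the value of $\bt^{\br(\beta-\alpha)}$ at $\ba$ is $\bb^{\br(\beta-\alpha)}$ if $w\cdot(\beta-\alpha)=0$, and is zero otherwise. In other words,
\[
\tilde g_\alpha|_{\bt=\ba}=\bb^{-\br\alpha}\,\varphi_\bb(\init_w(g_\alpha)).
\]
As the $\tilde g_\alpha$ generate $\tilde J$, we obtain $\tilde J|_{\bt=\ba}=\varphi_\bb(\init_w(J))$. For $\ba\in\{0,1\}^m$ the map $\varphi_\bb$ is the identity. Finally, $\tilde J$ and $\varphi(J)$ generate the same ideal of $\K[\bt^{\pm1}][\bx]$, so $\varphi$ trivializes the family over the torus.

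$(iii)$ We have $\tau=\mathcal L+\sum_{r_i\in\tau}\mathbb R_{\ge0}\,r_i$, so $\sum_{r_i\in\tau}r_i$ lies in $\tau^\circ$. Apply $(ii)$ to the point with $a_i=0$ for $r_i\in\tau$ and $a_i=1$ otherwise.
\end{proof}

The finite generating set of $\tilde J$, which precedes the main theorem in \cite{BMN}, now comes out as a consequence.

\begin{Corollary}[{cf.\ \cite[Proposition~3.9 and Corollary~3.10]{BMN}}]
The lifts of the reduced Gr\"obner basis of $J$ generate $\tilde J$. Moreover, $\tilde J$ depends only on the classes of the $r_i$ modulo $\mathcal L$.
\end{Corollary}

\begin{proof}
The reduced Gr\"obner basis consists of the $g_\alpha$ for which $\bx^\alpha=\init_<(g_\alpha)$ is a minimal generator of $\init_<(J)$. Let $H\subseteq\tilde J$ be the ideal generated by their lifts. Modulo $H$, every non-standard monomial is an $R$-linear combination of smaller monomials. By induction along $<$, the standard monomials span $R[\bx]/H$. They are linearly independent in its quotient $\tilde A$, so $H=\tilde J$.

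If $\ell\in\mathcal L$, then $\pm\ell\in C$, and Lemma~\ref{lem:weight} gives $\ell\cdot(\beta-\alpha)=0$ whenever $c_{\alpha\beta}\ne0$. So the generators \eqref{eq:liftg} depend only on the classes of the $r_i$.
\end{proof}

\begin{Example}
The Pl\"ucker ideal of $\mathrm{Gr}(2,4)$ is generated by $g=p_{13}p_{24}-p_{12}p_{34}-p_{14}p_{23}$. Let $C$ be the cone with initial ideal $\langle p_{13}p_{24}\rangle$. Its rays are represented by the unit vectors $r_1=e_{12}$ and $r_2=e_{14}$, and
\[
\tilde g=p_{13}p_{24}-t_1\,p_{12}p_{34}-t_2\,p_{14}p_{23}.
\]
The four points of $\{0,1\}^2$ correspond to the four faces of $C$. To see the role of the hypothesis $r_i\in C$, add the row $r_3=e_{13}\notin C$. Since lifting is multiplicative, $\tilde J$ is then generated by $t_3\,p_{13}p_{24}-t_1\,p_{12}p_{34}-t_2\,p_{14}p_{23}$. The fiber over the origin is all of $\mathbb P^5$, and the family is no longer flat.
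\end{Example}

\subsection{Torus equivariant families}\label{sec:toric}

We use the construction of \cite{KM2} in the form given in \cite[Section~3.1]{BMN}. Put
\[
S_C=\{u\in\Z^n\colon w\cdot u\le0\text{ for all }w\in C\},\qquad X_C=\Spec(\K[S_C]),
\]
and write $\chi^u$ for the character with exponent $u\in\Z^n$. The assignment $\chi^u\mapsto\bt^{-\br u}$ defines a morphism $p_C\colon\mathbb A^m\to X_C$. When the $r_i$ represent the primitive ray generators of $C/\mathcal L$, it is the quotient morphism of the Cox construction.

The piecewise linear quasivaluation $\mathfrak v_C$ sends $h=\sum_{\beta\notin N}c_\beta\bar\bx^\beta\in A$ to the function $w\mapsto\min_{c_\beta\ne0}w\cdot\beta$ on $C$. Its \emph{Rees algebra} is
\[
\mathcal R_C(A)=\bigoplus_{u\in\Z^n}F_u\,\chi^u\subseteq A[\Z^n],\qquad
F_u=\{h\colon \mathfrak v_C(h)(w)\ge w\cdot u\text{ for all }w\in C\}.
\]

\begin{Theorem}[{\cite[Theorem~3.19]{BMN}}]\label{thm:pullback}
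There is an isomorphism of $R$-algebras $\tilde A\cong\mathcal R_C(A)\otimes_{\K[S_C]}R$. That is, $\Spec(\tilde A)\to\mathbb A^m$ is the pull-back of $\Spec(\mathcal R_C(A))\to X_C$ along $p_C$.
\end{Theorem}

\begin{proof}
Put $y_j=\bar x_j\chi^{e_j}\in A[\Z^n]$. By definition, the standard monomials $\bar\bx^\beta$ with $u-\beta\in S_C$ are a basis of $F_u$. So the $\by^\beta$ with $\beta\notin N$ are a $\K[S_C]$-basis of $\mathcal R_C(A)$. For $\alpha\in N$, the relation $g_\alpha\in J$ gives
\[
\by^\alpha=\sum_{\beta\notin N}c_{\alpha\beta}\,\chi^{\alpha-\beta}\,\by^\beta,
\]
and $\alpha-\beta\in S_C$ in every non-zero term by Lemma~\ref{lem:weight}. Thus $\mathcal R_C(A)$ is the $\K[S_C]$-algebra generated by the $y_j$. By the displayed relation and \eqref{eq:liftg}, the $R$-algebra map $R[\bx]\to\mathcal R_C(A)\otimes_{\K[S_C]}R$ with $x_j\mapsto y_j\otimes1$ vanishes on every $\tilde g_\alpha$, hence on $\tilde J$. The induced map on $\tilde A$ takes the basis of standard monomials to the basis $\{\by^\beta\otimes1\}$, so it is an isomorphism.
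\end{proof}

\end{document}
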